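\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\renewcommand{\k}{\mathfrak k}
\renewcommand{\l}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\rc}{\mathrm c}
\newcommand{\rn}{\mathrm n}
\newcommand{\rd}{\mathrm d}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\oU}{\operatorname{U}}
\newcommand{\oR}{\operatorname{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
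\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Cohomological test vectors]{Cohomological test vectors by evaluation at the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun constructed invariant linear functionals on cohomologically induced representations of a real reductive group, and proved that they are nonzero on the bottom layers. We give a short proof of his theorem. The bottom layer is a space of holomorphic sections, and the functional sends an eigenvector of the subgroup to its value at the identity. An eigenvector is determined by this value, whence the non-vanishing. The proof uses no highest weight theory, and the Levi subgroup may be disconnected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distinguished representations}
Let $G$ be a real reductive group in the sense of \cite[Section 1.1]{Su}, with Cartan involution $\theta$ and maximal compact subgroup $K:=G^\theta$. Let $H$ be a $\theta$-stable closed subgroup with finitely many connected components, and let $\chi$ be a character of $H$. Gothic letters denote complexified Lie algebras, and a subscript ``$\rc$'' denotes intersection with $K$ or $\k$. Modules over compact groups are locally finite.

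A $(\g,K)$-module $\pi$ is $\chi$-distinguished if $\Hom_{\h,H_\rc}(\pi,\chi)\neq 0$. In the study of special values of L-functions one needs more than this: an invariant functional has to be nonzero on the $K$-type that carries the cohomology of $\pi$. Sun \cite{Su} constructed such functionals and used them to settle two Archimedean non-vanishing hypotheses. The purpose of this paper is to simplify the proof of his general theorem.

\subsection{Functionals on cohomologically induced modules}
Let $\q=\l\oplus\n$ be a $\theta$-stable parabolic subalgebra of $\g$, where $L$ is the normalizer of $\q$ in $G$ and $\n$ is the nilpotent radical of $\q\cap[\g,\g]$. Its complex conjugate is $\bar\q=\l\oplus\bar\n$. Put $S:=\dim\n_\rc$. For an $(\l,L_\rc)$-module $X$, on which we let $\bar\n$ act by zero, write $\Pi(X)$ for the value at $X$ of the $S$-th left derived functor of $\oR(\g,K)\otimes_{\oR(\bar\q,L_\rc)}(\,\cdot\,)$. Here $\oR$ denotes the Hecke algebra \cite{KV}.

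Except in the appendix, we assume that
\begin{equation}\label{trans}
 \q+\h=\g\qquad\text{and}\qquad \q\cap\h=\bar\q\cap\h .
\end{equation}
Put $M:=L_\rc\cap H_\rc$, and let $\varepsilon:M\to\{\pm1\}$ be the character of $\wedge^{\mathrm{top}}(\h_\rc/\m)$. Let $\eta$ be the one-dimensional $(\l\cap\h,M)$-module on which $\l\cap\h$ acts by $\rd\chi$ and $M$ acts by $\varepsilon\chi$. (It is called $\chi_{L\cap H}$ in \cite{Su}.) Sun defines a linear map
\begin{equation}\label{sunmap}
 \Hom_{\l\cap\h,M}(X,\eta)\longrightarrow \Hom_{\h,H_\rc}(\Pi(X),\chi),\qquad \varphi\mapsto\Phi_\varphi ,
\end{equation}
which we write down in Section \ref{secfun}. His main theorem has a compact form and a general form. The compact form is the following.

\begin{thm}[{\cite[Theorem 1.7]{Su}}]\label{cpt}
If $G$ is compact and connected, then \eqref{sunmap} is surjective for every $L$-module $X$.
\end{thm}

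\subsection{Bottom layers and evaluation}
Put
\[
 K':=K^\circ L_\rc\qquad\text{and}\qquad H':=K'\cap H,
\]
where $K^\circ$ is the identity component. Then $M\subset H'$, and $K'=K^\circ$ when $L$ is connected. Replacing $(\g,K,\bar\q)$ by $(\k,K',\bar\q_\rc)$ in the definition of $\Pi$, we attach a $K'$-module $\Pi_\rc(E)$ to each $L_\rc$-module $E$. Each $\phi\in\Hom_{L_\rc}(E,X)$ induces a $K'$-equivariant bottom layer map
\[
 \beta(\phi):\Pi_\rc(E)\longrightarrow\Pi(X).
\]
The general form of the theorem is \cite[Theorem 1.10]{Su}. We state it without the assumptions, made there, that $L$ is connected and $E$ is irreducible.

\begin{thm}\label{gen}
Let $\phi:E\hookrightarrow X$ be a finite-dimensional $L_\rc$-submodule such that
\[
 \dim\Hom_M(E,\eta)=\dim\Hom_{H'}(\Pi_\rc(E),\chi).
\]
If $\varphi\in\Hom_{\l\cap\h,M}(X,\eta)$ is nonzero on $E$, then $\Phi_\varphi\circ\beta(\phi)\neq0$.
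\end{thm}

We deduce both theorems from one formula. Let $\delta$ be the character of $L_\rc$ on $\wedge^S\bar\n_\rc$. Write $\C[K']$ for the space of $K'$-finite functions on $K'$, and $R_x$ for the right derivative along $x$. Let $B(E)$ be the space of $E$-valued functions $f\in\C[K']\otimes E$ such that
\begin{equation}\label{bw}
 R_yf=0\quad(y\in\bar\n_\rc),\qquad f(kl)=\delta(l)^{-1}\,l^{-1}.f(k)\quad(k\in K',\ l\in L_\rc).
\end{equation}
The group $K'$ acts on it by left translation. It is classical that $\Pi_\rc(E)=B(E)$ (see Lemma \ref{top}). Denote by $B(E)^\chi$ the $\chi$-eigenspace of $H'$ in $B(E)$, and by $E^\eta$ the $\eta$-eigenspace of $M$ in $E$.

\begin{thm}\label{ev}
Let $E$ be any $L_\rc$-module.

(a) The map $f\mapsto f(1)$ embeds $B(E)^\chi$ into $E^\eta$.

(b) For all $\phi\in\Hom_{L_\rc}(E,X)$ and $\varphi\in\Hom_{\l\cap\h,M}(X,\eta)$,
\[
 \Phi_\varphi\big(\beta(\phi)f\big)=\varphi\big(\phi(f(1))\big),\qquad f\in B(E)^\chi .
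\]
\end{thm}

Thus, on the bottom layer, \eqref{sunmap} is the transpose of an injective map. Geometrically, $B(E)$ consists of the holomorphic top degree forms with coefficients in $E$ on the flag manifold $K'/L_\rc$, and $\Phi_\varphi$ integrates them over the totally real submanifold $H'/M$ of half dimension. For an eigenvector the integrand is constant, and a nonzero holomorphic form cannot vanish along this submanifold.

\begin{example}
Let $(G,H)=(\operatorname{SU}(2),\operatorname{SO}(2))$, let $\q$ be upper triangular, and let $E$ be the character of $L$ of weight $m\geq2$. Then $B(E)$ is the space of homogeneous polynomials of degree $m-2$ in the second column $(z,w)^{\mathrm t}$ of a matrix. The functions $(w+iz)^a(w-iz)^b$ with $a+b=m-2$ span the eigenspaces of $H$, and each equals $1$ at the identity.
\end{example}

\begin{remarks}
(a) The proof in \cite{Su} first reduces to compact groups by a compatibility statement (Proposition 2.7 there), and then to irreducible $X$. It identifies $\Pi(X)$ by the Bott--Borel--Weil theorem, isolates a summand of the cochain complex by the Peter--Weyl theorem, computes that summand by a weight argument, and transports the functional through these identifications. None of these steps is needed here. We work with chains instead of cochains, so that the bottom layer consists of the top degree cycles of a subcomplex and the functional can be read off on them. We never need to know which representation $B(E)$ is.

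(b) The functionals are Sun's. So is the use of the Poincar\'e--Birkhoff--Witt factorization to obtain injectivity: Lemma \ref{iden} below is a version for functions of the argument in \cite[Lemma 3.6]{Su}. The model of $\Pi(X)$ comes from Duflo--Vergne \cite{DV}, and Lemma \ref{top} is the formal part of the algebraic Borel--Weil theorem (cf.\ \cite[Chapter IV]{KV}).

(c) For particular pairs $(G,H)$, test vectors in minimal $K$-types have since been found by explicit integrals; see \cite{CJLT,LS,Wa}. The closest to Theorem \ref{ev} is \cite[Section 4]{Wa}. There, in a principal series of $\GL_n(\C)$, an average over $\operatorname{O}(n)$ is computed on an eigenvector by noting that the integrand is constant.
\end{remarks}

Section \ref{secfun} defines $\Phi_\varphi$ and proves its invariance. Section \ref{secproof} proves the three theorems. In Appendix \ref{app}, the same method gives Sun's non-vanishing theorem for modular symbols at infinity.

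\section{The invariant functionals}\label{secfun}

\subsection{The standard complex}
Let $\fa$ be $\k$ or $\bar\q_\rc$, and identify $\fa/\l_\rc$ with $\n_\rc\oplus\bar\n_\rc$ or $\bar\n_\rc$ accordingly. The homology $\oH_j(\fa,L_\rc;N)$ of an $(\fa,L_\rc)$-module $N$ is computed by the complex
\[
 C_j(\fa;N):=\big(\wedge^j(\fa/\l_\rc)\otimes N\big)^{L_\rc},
\]
whose differential is
\begin{equation}\label{bd}
\begin{split}
 \partial(x_1\wedge\dots\wedge x_j\otimes v)={}&\sum_a(-1)^a\,x_1\wedge\cdots\widehat{x_a}\cdots\wedge x_j\otimes x_a.v\\
 &+\sum_{a<b}(-1)^{a+b}\,[x_a,x_b]\wedge x_1\wedge\cdots\widehat{x_a}\cdots\widehat{x_b}\cdots\wedge x_j\otimes v .
\end{split}
\end{equation}
(Invariants and coinvariants of $L_\rc$ are identified by averaging.) We quote two standard facts from \cite[Chapter III]{KV}. Both already enter Sun's definition of \eqref{sunmap}.

\smallskip
\emph{The model of $\Pi(X)$.} Put $V:=\oU(\g)\otimes_{\oU(\bar\q)}X$, and regard $\C[K]\otimes V$ as a space of $V$-valued functions on $K$. It carries commuting actions of $(\k,L_\rc)$ and of $\g$ and $K$:
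\begin{align*}
 (x\cdot f)(k)&=(R_xf)(k)+x.f(k), & (l\cdot f)(k)&=l.f(kl) &&(x\in\k,\ l\in L_\rc),\\
 (Yf)(k)&=(\Ad_{k^{-1}}Y).f(k), & (k_0f)(k)&=f(k_0^{-1}k) &&(Y\in\g,\ k_0\in K).
\end{align*}
Taking homology for the first action, we have
\[
 \Pi(X)=\oH_S(\k,L_\rc;\C[K]\otimes V)
\]
as $(\g,K)$-modules. In the same way, with $V_\rc:=\oU(\k)\otimes_{\oU(\bar\q_\rc)}E$,
\[
 \Pi_\rc(E)=\oH_S(\k,L_\rc;\C[K']\otimes V_\rc).
\]
The map $\beta(\phi)$ is by definition induced by $V_\rc\to V$, $u\otimes v\mapsto u\otimes\phi(v)$, together with extension by zero from $K'$ to $K$.

\smallskip
\emph{Poincar\'e duality.} The compact group $L_\rc$ acts on the line $\wedge^{2S}(\k/\l_\rc)$ by $\bar\delta\delta=1$. Identify this line with $\C$. A chain $c\in C_j(\k;N)$ then gives a relative cochain $c^\flat:\xi\mapsto c\wedge\xi\in N$ of degree $2S-j$, and
\begin{equation}\label{pd}
 (\partial c)^\flat=\pm\,\rd(c^\flat),
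\end{equation}
where $\rd$ is the usual coboundary operator.

\subsection{The integral}
Conjugating \eqref{trans}, and then taking $\theta$-fixed vectors, we get
\begin{equation}\label{trans2}
 \g=\h+\bar\q,\quad \h\cap\bar\q=\l\cap\h,\qquad \k=\h_\rc+\bar\q_\rc,\quad \h_\rc\cap\bar\q_\rc=\m .
\end{equation}
Hence $\k/\l_\rc=\bar\n_\rc\oplus(\h_\rc/\m)$, and both summands have dimension $S$. Fix an $H_\rc$-invariant inner product on $\Lie(H_\rc)$ and an orthonormal basis $e_1,\dots,e_S$ of the orthogonal complement of $\Lie(M)$. Put $\mathbf e:=e_1\wedge\dots\wedge e_S$, and fix a generator $\mathbf y$ of $\wedge^S\bar\n_\rc$. Then $\mathbf y\wedge\mathbf e\neq0$, and we normalize the identification above by
\begin{equation}\label{ye}
 \mathbf y\wedge\mathbf e=1 .
\end{equation}
Since $M$ fixes $\mathbf y\wedge\mathbf e$, we have $\delta|_M=\varepsilon^{-1}=\varepsilon$.

Let $\varphi\in\Hom_{\l\cap\h,M}(X,\eta)$. By \eqref{trans2} and the Poincar\'e--Birkhoff--Witt theorem, $V=\oU(\h)\otimes_{\oU(\l\cap\h)}X$. So $\varphi$ extends uniquely to a linear functional $\psi$ on $V$ with $\psi(Y.v)=\rd\chi(Y)\psi(v)$ for $Y\in\h$. Give $H_\rc$ the Haar measure for which $H'$ has volume $1$, and put
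\[
 \ell(f):=\int_{H_\rc}\chi(h)\,\psi(f(h))\,\rd h,\qquad f\in\C[K]\otimes V .
\]

\begin{prp}\label{def}
The formula
\begin{equation}\label{phi}
 \Phi_\varphi([c]):=\ell(c\wedge\mathbf e),\qquad c\in C_S(\k;\C[K]\otimes V),\quad \partial c=0,
\end{equation}
defines an element of $\Hom_{\h,H_\rc}(\Pi(X),\chi)$.
\end{prp}

\begin{proof}
As $\rd\chi$ is $\Ad(H)$-invariant, $\ell(Yf)=\rd\chi(Y)\ell(f)$ for $Y\in\h$. As the measure is left invariant, $\ell(hf)=\chi(h)\ell(f)$ for $h\in H_\rc$. It remains to see that the right hand side of \eqref{phi} is zero on boundaries. By \eqref{pd}, this means that $\ell$ annihilates
\[
 \rd\omega(e_1,\dots,e_S)=\sum_a\pm\, e_a\cdot\omega(\dots,\widehat{e_a},\dots)+\sum_{a<b}\pm\,\omega([e_a,e_b],\dots,\widehat{e_a},\dots,\widehat{e_b},\dots)
\]
for every relative cochain $\omega$ of degree $S-1$. It annihilates the first sum, because
\[
 \ell(e_a\cdot f)=\int_{H_\rc}R_{e_a}\big(\chi\cdot(\psi\circ f)\big)\,\rd h=0 .
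\]
The bracket $[e_a,e_b]$ is orthogonal to $e_a$ and $e_b$, so modulo $\m$ it is a combination of the other basis vectors. Hence every term of the second sum is zero.
\end{proof}

\begin{remark}
This is the functional of \cite[Section 2.3]{Su}. Sun passes from $c$ to $c^\flat$, changes the variable $k$ to $k^{-1}$, restricts cochains to $\h_\rc$ and functions to $H_\rc$, applies $\psi$, and integrates against $\chi^{-1}$. The value of the resulting top degree cochain at $\mathbf e$ is \eqref{phi}. The two maps \eqref{sunmap} therefore agree up to a nonzero constant, which depends only on the normalizations.
\end{remark}

\section{A proof of the main theorems}\label{secproof}

\subsection{The module $\Pi_\rc(E)$}
The following lemma does not involve $H$.

\begin{lem}\label{top}
The map $f\mapsto[\mathbf y\otimes f]$ is an isomorphism $B(E)\to\Pi_\rc(E)$ of $K'$-modules.
\end{lem}

\begin{proof}
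The inclusion
\begin{equation}\label{shap}
 C_\bullet(\bar\q_\rc;\C[K']\otimes E)\subset C_\bullet(\k;\C[K']\otimes V_\rc)
\end{equation}
commutes with $K'$, and it induces an isomorphism in homology by Shapiro's lemma. We recall the reason. Let $P(\fa):=\oU(\fa)\otimes_{\oU(\l_\rc)}\wedge^\bullet(\fa/\l_\rc)$ be the standard projective resolution of the trivial $(\fa,L_\rc)$-module \cite[Chapter II]{KV}. Induction from $\bar\q_\rc$ to $\k$ is exact and preserves projectives. So the natural map
\[
 \oU(\k)\otimes_{\oU(\bar\q_\rc)}\big(P(\bar\q_\rc)\otimes E\big)\longrightarrow P(\k)\otimes V_\rc
\]
lifts the identity of $V_\rc$ to two projective resolutions, and is a homotopy equivalence. Tensoring it with $\C[K']$ and taking $(\k,L_\rc)$-coinvariants gives \eqref{shap}.

The smaller complex stops in degree $S$, so its $S$-th homology is its space of $S$-cycles. An element $\mathbf y\otimes f$ is $L_\rc$-invariant exactly when $f$ satisfies the second condition of \eqref{bw}. As $\bar\n_\rc$ is nilpotent, we may write $\mathbf y=y_1\wedge\dots\wedge y_S$ with each $[y_a,y_b]$ in the span of the $y_j$ with $j>\max(a,b)$. The bracket terms of \eqref{bd} then vanish. Since $\bar\n_\rc$ annihilates $E$, the element $\mathbf y\otimes f$ is a cycle exactly when $R_{y_a}f=0$ for all $a$.
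\end{proof}

From now on we identify $\Pi_\rc(E)$ with $B(E)$ in this way.

\subsection{Evaluation at the identity}
The next lemma uses only the equality $\k=\h_\rc+\bar\q_\rc$.

\begin{lem}\label{iden}
If $f\in B(E)^\chi$ and $f(1)=0$, then $f=0$.
\end{lem}

\begin{proof}
Being an eigenvector, $f$ satisfies
\begin{equation}\label{eig}
 f(h)=\chi(h)^{-1}f(1),\qquad h\in H'.
\end{equation}
So $f$ vanishes on $H'$. Let $u'\in\oU(\bar\q_\rc)$. By \eqref{bw}, $R_{u'}f=A\circ f$ for some endomorphism $A$ of $E$, so $R_{u'}f$ also vanishes on $H'$. Thus $(R_uR_{u'}f)(1)=0$ for all $u\in\oU(\h_\rc)$. Since $\oU(\k)=\oU(\h_\rc)\oU(\bar\q_\rc)$, every derivative of $f$ vanishes at $1$. A $K'$-finite function is real analytic, so $f=0$ on $K^\circ$. By \eqref{bw}, $f=0$ on $K^\circ L_\rc=K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ev}]
Let $f\in B(E)^\chi$ and $m\in M$. Comparing the values of $f(m)$ given by \eqref{bw} and \eqref{eig}, we get
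\[
 m.f(1)=\delta(m)^{-1}\chi(m)f(1)=\eta(m)f(1).
\]
Together with Lemma \ref{iden}, this proves (a).

For any $f\in B(E)$, the class $\beta(\phi)f$ is represented by $\mathbf y\otimes(\phi\circ f)$, extended by zero outside $K'$. The values of $\phi\circ f$ lie in $X$, where $\psi=\varphi$. So \eqref{ye} and \eqref{phi} give
\begin{equation}\label{period}
 \Phi_\varphi\big(\beta(\phi)f\big)=\int_{H'}\chi(h)\,\varphi\big(\phi(f(h))\big)\,\rd h .
\end{equation}
If $f\in B(E)^\chi$, the integrand is the constant $\varphi(\phi(f(1)))$ by \eqref{eig}. This proves (b).
\end{proof}

\subsection{Proofs of Theorems \ref{cpt} and \ref{gen}}
Since $M$ and $H'$ are compact, restriction to the eigenspaces identifies
\[
 \Hom_M(E,\eta)=(E^\eta)^*\qquad\text{and}\qquad \Hom_{H'}(\Pi_\rc(E),\chi)=(B(E)^\chi)^* .
\]
Denote by $\mathrm{ev}:B(E)^\chi\hookrightarrow E^\eta$ the injection of Theorem \ref{ev}(a). Part (b) of that theorem says that
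\begin{equation}\label{transp}
 \Phi_\varphi\circ\beta(\phi)=\mathrm{ev}^*(\varphi\circ\phi).
\end{equation}

If $G$ is compact and connected, take $E=X$ and let $\phi$ be the identity. Then $H'=H$, and $\beta(\phi)$ is the identity. By \eqref{transp}, the map \eqref{sunmap} is $\mathrm{ev}^*$, which is surjective because $\mathrm{ev}$ is injective. This proves Theorem \ref{cpt}.

Under the hypothesis of Theorem \ref{gen}, $\mathrm{ev}$ is an injection between spaces of the same finite dimension. Hence $\mathrm{ev}^*$ is bijective, and \eqref{transp} is nonzero whenever $\varphi\circ\phi\neq0$. This proves Theorem \ref{gen}. \qed

\begin{remarks}
(a) Formula \eqref{transp} decides the non-vanishing with no hypothesis on dimensions: $\Phi_\varphi\circ\beta(\phi)\neq0$ if and only if $\varphi\circ\phi$ is nonzero on the image of $\mathrm{ev}$.

(b) The right hand side of \eqref{period} is unchanged when $(G,H,X,\phi,\varphi)$ is replaced by $(K',H',E,\mathrm{id},\varphi\circ\phi)$. For connected $L$, this is the compatibility asserted in \cite[Propositions 1.9 and 2.7]{Su}.
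\end{remarks}

\appendix

\section{Non-vanishing of modular symbols}\label{app}

\subsection{The statement}
We now drop \eqref{trans}, and assume that $G$ is connected with compact center. Let $\g=\k\oplus\p$ be the Cartan decomposition, and let a subscript ``$\rn$'' denote intersection with $\p$. Let $F$ be an irreducible finite-dimensional representation of $G$, and let $\pi$ be an irreducible unitarizable $(\g,K)$-module with $\oH^*(\g,K;F^\vee\otimes\pi)\neq0$. By Vogan--Zuckerman \cite{VZ}, we may choose $\q$ so that $F^\n$ is a unitary character of $L$ and
\[
 \pi=\Pi(X),\qquad X:=F^\n\otimes\wedge^{\mathrm{top}}\n .
\]
The groups $K$ and $L_\rc$ are connected \cite[Lemma 5.10]{KV}, so $K'=K$ and $H'=H_\rc$. Write $\beta:B(X)\to\pi$ for the bottom layer map of the identity of $X$. By \cite[Proposition 9.4.3]{W},
\begin{equation}\label{coh}
 \oH^j(\g,K;F^\vee\otimes\pi)=\Hom_K(\wedge^j\p\otimes F,\pi)\qquad\text{for all }j.
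\end{equation}

Put $d:=\dim\h_\rn$. Let $\chi_F$ be a character of $H$ such that $\chi_F\chi$ has zero differential and restricts on $H_\rc$ to the character of $\wedge^d\h_\rn$. Fix a nonzero $\lambda_F\in\Hom_H(F^\vee,\chi_F)$. For $\lambda\in\Hom_{\h,H_\rc}(\pi,\chi)$, restriction of cochains followed by $\lambda_F\otimes\lambda$ gives the modular symbol at infinity
\begin{equation}\label{ms}
 \oH^d(\g,K;F^\vee\otimes\pi)\longrightarrow\oH^d(\h,H_\rc;\chi_F\chi)=\Hom_{H_\rc}(\wedge^d\h_\rn,\chi_F\chi)\cong\C .
\end{equation}
Part (a) below is \cite[Theorem A.3]{Su}.

\begin{thm}\label{mod}
Suppose that $\h+\q=\g$ and that one of the following holds:
\[
 \mathrm{(i)}\ \ d=\dim\n_\rn\ \text{ and }\ \h\cap\q\subset\k;\qquad
 \mathrm{(ii)}\ \ d=\dim\q_\rn\ \text{ and }\ \h\cap\n\subset\k .
\]

(a) If $\lambda\circ\beta\neq0$, then \eqref{ms} is nonzero.

(b) If moreover $\q\cap\h=\bar\q\cap\h$, then there exists $\lambda$ with $\lambda\circ\beta\neq0$.
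\end{thm}

\subsection{A proof of Theorem \ref{mod}}
Let $w\in F$ be the vector representing $\lambda_F$, so that $H$ acts on $w$ by $\chi_F^{-1}$. Let $\mathbf h$ generate $\wedge^d\h_\rn$. Then $z_0:=\mathbf h\otimes w$ is a $\chi$-eigenvector of $H_\rc$, and under \eqref{coh} the map \eqref{ms} becomes $\omega\mapsto\lambda(\omega(z_0))$.

Put $\fr:=\bar\q_\rn$ in case (i) and $\fr:=\bar\n_\rn$ in case (ii). The hypotheses give $\p=\h_\rn\oplus\fr$. Consider the $(\bar\q_\rc,L_\rc)$-equivariant projection
\[
 p:\wedge^d\p\otimes F\longrightarrow\wedge^d(\p/\fr)\otimes(F/\bar\n F).
\]
The target is a line on which $\bar\n_\rc$ acts by zero. The connected group $L_\rc$ acts trivially on $\wedge^{\mathrm{top}}\l_\rn$, so in both cases this line is $\wedge^{\mathrm{top}}\n_\rn\otimes F^\n\cong X\otimes\delta$. Therefore
\[
 z\mapsto f_z,\qquad f_z(k):=p(k^{-1}.z),
\]
is a $K$-equivariant map from $\wedge^d\p\otimes F$ to $B(X)$.

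We claim that $f_{z_0}(1)=p(z_0)\neq0$. The image of $\mathbf h$ in $\wedge^d(\p/\fr)$ is nonzero because $\p=\h_\rn\oplus\fr$. If $w$ belonged to $\bar\n F$, we would have
\[
 F=\oU(\g).w=\oU(\bar\q)\oU(\h).w\subset\bar\n F,
\]
which is false. This proves the claim.

As $X$ is one-dimensional, Lemma \ref{iden} now shows that $B(X)^\chi=\C f_{z_0}$. So $\lambda\circ\beta\neq0$ implies $\lambda(\beta f_{z_0})\neq0$. This number is the image under \eqref{ms} of the class $z\mapsto\beta f_z$, and (a) follows.

For (b), note that \eqref{trans} holds. Since $f_{z_0}(1)\neq0$, Theorem \ref{ev}(a) shows that $M$ acts on $X$ by $\eta$. Since $w\notin\bar\n F$, the Lie algebra $\l\cap\h$ acts on $F^\n\cong F/\bar\n F$ by $-\rd\chi_F=\rd\chi$. It acts by zero on $\wedge^{\mathrm{top}}\n\cong\wedge^{\mathrm{top}}(\h/(\l\cap\h))$, because $\h$ and $\l\cap\h$ are reductive. Hence there is an isomorphism $\varphi:X\to\eta$ of $(\l\cap\h,M)$-modules. For $\lambda=\Phi_\varphi$, Theorem \ref{ev}(b) gives $\lambda(\beta f_{z_0})=\varphi(p(z_0))\neq0$. \qed

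\begin{remark}
The non-vanishing hypotheses for $(\GL_n(\C),\GL_n(\R))$ and for $(\GL_{2n}(\R),\GL_n(\R)\times\GL_n(\R))$ are \cite[Theorems 4.5 and 5.5]{Su}. Sun derives them by specializing the general results reproved above, and combining these with known automatic continuity and multiplicity theorems. That derivation applies unchanged.
\end{remark}

\end{document}
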